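\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sD}{\check{\mathcal{D}}}
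\newcommand{\bH}{\mathbf{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ts}{\tilde{s}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\title{\textbf{\large Lifting Line Bundles: Small Primes and Small Monodromy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Urbanik and Yang showed that, in an arithmetic family with large monodromy and large period image, line bundles in positive characteristic lift to characteristic zero away from a proper closed subscheme. This subscheme may contain finitely many unspecified fibres. We recover these fibres under checkable conditions, and we lift several line bundles at once. In particular, for every $d\ge5$ and every prime $p$, all line bundles on a general surface of degree $d$ in $\PP^3$ lift. We also show that the large monodromy hypothesis cannot simply be deleted, and we prove a lifting theorem, with bounded ramification, for all families with rigid monodromy. Each of its three hypotheses is shown to be needed.
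\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main Results}

By a theorem of Deligne \cite{Del81}, a K3 surface in characteristic $p$ can be lifted to characteristic $0$ together with any given line bundle. Urbanik and Yang \cite[Thm~1.1.1]{UY23} found an analogue for varieties of arbitrary geometric genus, valid on a dense open subset of an arithmetic family. Their theorem has three restrictions. It discards a finite but unspecified set of primes, it treats one line bundle at a time, and it needs the monodromy to be a full orthogonal group. We ask: \emph{how far can these restrictions be removed?}

The setting is that of \cite{UY23}. Let $L\subseteq\C$ be a number field and $R=\sO_L[1/N]$. Let $\sS$ be a smooth quasi-projective $R$-scheme with $\sS_\C$ connected, and let $f:\sX\to\sS$ be a polarized smooth projective morphism with geometrically connected fibres. Put $h=h^{0,2}$; we assume $h>0$. For a very general $s\in\sS(\C)$, let $T\subseteq \rH^2(\sX_s,\Q)$ be the orthogonal complement of the N\'eron--Severi group, and write $\dim T=2h+b$. Let $\bH$ be the identity component of the Zariski closure of the monodromy on $\rH^2(\sX_s,\Q)$. The family has \emph{large monodromy} if $\bH=\SO(T)$. Its \emph{Kodaira--Spencer rank} is the generic rank of
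\[
T_s\sS_\C\to\Hom(\rH^1(\Omega^1_{\sX_s}),\rH^2(\sO_{\sX_s})).
\]

Let $k$ be any algebraically closed field of characteristic $p>0$, and put $W=W(k)$ and $K_0=W[1/p]$. Line bundles $\xi_1,\dots,\xi_r$ on the fibre at $s\in\sS(k)$ \emph{lift together} over a finite extension $K/K_0$ if, for some point of $\sS(\sO_K)$ lifting $s$, they all extend to the fibre at that point.

\begin{theorem}\label{thm:large}
Let $r\ge1$. Suppose that $f_\C$ has large monodromy and Kodaira--Spencer rank at least $rh$. If $h=1$, suppose also that $2r\le b+1$. Then there is a closed subscheme $\sE\subsetneq\sS$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item For every $k$ and every $s\in\sS(k)\setminus\sE(k)$, any $r$ line bundles on $\sX_s$ lift together.
\item $\sE$ does not contain the fibre $\sS_\fp$ at any $r$-good prime $\fp$ of $R$.
\end{enumerate}
\end{theorem}

For $r=1$ the condition on $b$ is automatic, and (a) is the theorem of Urbanik and Yang. A prime is good when the hypotheses hold on its own fibre and that fibre is generically ordinary. There is no condition on the size of $p$.

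\begin{definition}\label{def:good}
A prime $\fp$ of $R$, of residue characteristic $p$, is \emph{$r$-good} if the following hold.
\begin{enumerate}[(i)]
\item $\fp$ is unramified, $f\otimes R_\fp$ is admissible (\S\ref{sec:def}), and $\sS_\fp$ is geometrically connected.
\item Some fibre over $\sS_\fp$ is \emph{ordinary}, meaning that the Newton and Hodge polygons of its $\rH^2_\cris$ agree.
\item There are line bundles $\eta_1,\dots,\eta_\rho$ on $\sX\otimes R_\fp$, with $\rho\le h^{1,1}-3$, whose $\Q$-span contains the polarization and whose de Rham classes are $\F_p$-independent at the generic point of $\sS_\fp$. For some $\ell\ne p$, the geometric monodromy group of their orthogonal complement in $R^2f_{\fp*}\Q_\ell(1)$ contains the special orthogonal group.
\item The Kodaira--Spencer rank of the family over $\sS_\fp$ is at least $rh$.
\end{enumerate}
\end{definition}

In \cite[\S1.3, \S6.3]{UY23} it is suggested that large monodromy can be relaxed. Our second theorem does this.

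\begin{theorem}\label{thm:rigid}
Suppose that $f_\C$ is rigid and that $\delta\ge rh$. Then there are a closed subscheme $\sE\subsetneq\sS$ and an integer $m$ with the following property. If $s\in\sS(k)\setminus\sE(k)$ and $\sX_s$ has finite height, then any $r$ line bundles on $\sX_s$ lift together over a field $K$ with $[K:K_0]\le m$.

If $f_\C$ has large monodromy and $r=1$, the finite height condition can be omitted.
\end{theorem}

\begin{definition}\label{def:rigid}
\begin{enumerate}[(i)]
\item $f_\C$ is \emph{rigid} if all $\bH$-equivariant endomorphisms of $\rH^2(\sX_s,\Q)$ have Hodge type $(0,0)$. This holds, for instance, if $T$ is an absolutely irreducible representation of $\bH$.
\item The group $\bH$ is semisimple. On a finite \'etale cover of $\sS_\C$, each $\Q$-simple factor $\fh_i$ of its Lie algebra is a sub-variation of Hodge structure of $\End(R^2f_{\C*}\Q)$. We let $\delta$ be the least of the generic ranks of the period maps of the $\fh_i$, and put $\delta=0$ if $\bH=1$. If $\bH$ is $\Q$-simple, $\delta$ is the Kodaira--Spencer rank.
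\item $X/k$ has \emph{finite height} if every element of $\rH^2_\cris(X/W)$ in the part of slopes $\ge1$ maps to zero in $\rH^2(X,\sO_X)$. This holds for ordinary fibres of admissible families. It also holds whenever $\rH^2(X,W\sO_X)$ has no $p$-torsion, for example when the formal Brauer group is $p$-divisible.
\end{enumerate}
\end{definition}

Theorem~\ref{thm:rigid} comes from a necessary and sufficient criterion, Theorem~\ref{thm:criterion}, which needs neither rigidity nor finite height. One might hope that the theorem of Urbanik and Yang holds with no monodromy hypothesis at all. It does not.

\begin{theorem}\label{thm:sharp}
Take $r=1$. For each of the three hypotheses \emph{rigid}, $\delta\ge h$ and \emph{finite height}, the conclusion of Theorem~\ref{thm:rigid} fails if that hypothesis alone is deleted, even for families of Kodaira--Spencer rank at least $h$ and even if $[K:K_0]$ is unrestricted. Moreover, for quartic surfaces, where $h=1$ and $b=19$, Theorem~\ref{thm:large}(a) holds exactly when $r\le10$.
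\end{theorem}

We do not know whether ordinarity is needed in Definition~\ref{def:good}, and we do not treat small primes for general rigid families.

\subsection{Applications}

The next theorem was proved in \cite[\S1.2]{UY23} for one line bundle and for $p$ larger than an unspecified bound depending on $d$.

\begin{theorem}\label{thm:P3}
Let $d\ge5$ and
\[
r=\left\lfloor\frac{\binom{d+3}{3}-16}{\binom{d-1}{3}}\right\rfloor\ge1 .
\]
The $\Z$-scheme of smooth surfaces of degree $d$ in $\PP^3$ has an open subscheme $\sU$, \emph{surjecting onto $\Spec\Z$}, such that any $r$ line bundles on a surface in $\sU(k)$ lift together. In particular, in every characteristic, any ten line bundles on a general quintic lift together.
\end{theorem}

Here ``general'' refers to a dense open set, which contains surfaces over $\overline\F_p$. Further examples are in \S\ref{sec:examples}.

\subsection{Methods}

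As in \cite{UY23}, the main task is to rule out Noether--Lefschetz loci of excess dimension. At large primes we follow \cite{BKU,Urb,UY23} in combining the Ax--Schanuel theorem with a Noetherian argument on jets. We run this argument over a Hilbert scheme, which bounds intersection multiplicities as well as dimensions. For $p$ larger than the bound, the required lifts can be found in the range of ramification where divided powers converge. This turns lifting into a question about a flag variety, and no count of equations is needed.

At a fixed prime the complex Ax--Schanuel theorem gives no information, and we argue entirely in characteristic $p$. On the ordinary locus, the Noether--Lefschetz loci lie in preimages of formal subtori under the canonical coordinates of Deligne \cite{Del81}, which we globalize in the manner of Chai \cite{Chai}. Since $\Z_p$ is compact, the points where such a preimage is too large form a closed set. We exclude the generic point by an inequality modelled on that of Ax \cite{Ax}, together with D'Addezio's parabolicity theorem \cite{DA23}. Positive characteristic forms of Ax's theorem were studied by Kowalski \cite{Kow}, and $p$-adic monodromy is applied to unlikely intersections modulo $p$ by Jiang \cite{Jiang}.

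The closest later work is the sequel \cite{UY26}. It proves flatness and lifting results, for large $p$, for special loci in varieties mapping to the moduli space of abelian varieties. It also applies jets to subvarieties of flag varieties with no Hodge-theoretic meaning, in order to study supersingular loci. For K3 surfaces, lifts of several line bundles are treated in \cite{NO,LM}, where finite height plays the same role as here. Flatness of special cycles of higher codimension on orthogonal Shimura varieties is proved in \cite{HM}.

\subsection{Notations and Conventions}

We write $n$ for the relative dimension of $\sS$ over $R$, and $\varphi$ for crystalline Frobenius. The scheme $\sS$ is irreducible. To \emph{shrink} $\sS$ is to enlarge $L$ and $N$ and pass to a nonempty \'etale $\sS$-scheme with connected complex fibre. The image of such a scheme is open, so shrinking is allowed in proving Theorems~\ref{thm:large}(a) and~\ref{thm:rigid}. A complex point is \emph{very general} if it is Hodge generic and the period map of each $\fh_i$ has maximal rank there. A \emph{flag} in $V$ is a pair $F=(F^2\subseteq F^1)$ of direct summands of the same ranks as the Hodge filtration.

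\section{Deformation Theory}

\subsection{Local Deformation Spaces}\label{sec:def}

Following \cite[\S2.2]{UY23}, a family is \emph{admissible} if its Hodge cohomology sheaves and its relative crystalline cohomology crystals are locally free, and its Hodge--de Rham spectral sequence degenerates. This holds after increasing $N$. In this section $f$ is admissible, $R$ is unramified, and $s\in\sS(k)$. We use the following facts.
\begin{enumerate}[(D1)]
\item $\Fil^i\rH^2_\dR(\sX_s)$ is the image of $\varphi^{-1}(p^i\rH^2_\cris(\sX_s/W))$. This is Mazur's theorem \cite[Thm~8.26]{BO78}.
\item $\NS(\sX_s)$ has no $p$-torsion, and $\NS(\sX_s)/p\to \rH^2_\dR(\sX_s)$ is injective \cite[Rmk~3.5]{Del81}, \cite[Cor.~1.4]{Ogus}.
\item Let $\hat\sS_s$ be the completion of $\sS_W$ at $s$. The locus $\Def(\xi)\subseteq\hat\sS_s$ to which a line bundle $\xi$ deforms is closed and is cut out by $h$ equations. The completion of the Picard scheme at $(s,\xi)$ is formally smooth over it. It depends only on the class of $\xi$ in $\NS(\sX_s)$, and is unchanged if $\xi$ is multiplied by an integer prime to $p$ \cite[\S2.2]{UY23}.
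\end{enumerate}

Suppose that $\eta_1,\dots,\eta_\rho\in\Pic(\sX)$ are independent in $\NS(\sX_s)/p$. A \emph{complement} for $\xi_1,\dots,\xi_r\in\Pic(\sX_s)$ is a tuple $\zeta=(\zeta_1,\dots,\zeta_{r'})$ of line bundles, with $r'\le r$, such that the $\eta_i$ and $\zeta_j$ together are independent in $\NS(\sX_s)/p$ and span a $\Z_{(p)}$-module containing every $\xi_i$. To find one, saturate the span of the $\xi_i$ in the free module $\NS(\sX_s)_{(p)}/\langle\eta_i\rangle$. Put $\Def(\zeta)=\bigcap_j\Def(\zeta_j)$.

\begin{lemma}\label{lem:flat}
If $\zeta$ is a complement and $\Def(\zeta)_k$ has codimension at least $r'h$ in $\hat\sS_{s,k}$, then $\xi_1,\dots,\xi_r$ lift together.
\end{lemma}
\begin{proof}
The $r'h$ equations of $\Def(\zeta)$ and $p$ form a regular sequence. So $\Def(\zeta)$ is flat over $W$, and it has an $\sO_K$-point for some $K$ \cite[\S2.1]{UY23}. By (D3) this point lies in each $\Def(\xi_i)$, and it lifts to the Picard scheme.
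\end{proof}

\subsection{Crystalline Chern Classes}

\begin{lemma}\label{lem:PD}
Let $[K:K_0]<p-1$, and let $x\in\sS(\sO_K)$ lift $s$. A line bundle $\xi$ on $\sX_s$ extends to $\sX_x$ if and only if $c_1(\xi)$ lies in $\Fil^1$ under the isomorphism $\rH^2_\cris(\sX_s/W)\otimes\sO_K\cong\rH^2_\dR(\sX_x/\sO_K)$.
\end{lemma}
\begin{proof}
The ideal $\fm_K$ has topologically nilpotent divided powers. On the formal completion of $\sX_x$, the logarithm therefore identifies $1+\fm_K\sO$ with $\fm_K\sO$. The obstruction to extending $\xi$ lies in $\rH^2(\fm_K\sO)$, which injects into the torsion-free module $\rH^2(\sO)$. Up to sign, its image there is that of $c_1(\xi)$; see the proof of \cite[Thm~3.8]{BO83}. A formal extension is algebraic by Grothendieck's existence theorem.
\end{proof}

The following argument is due to Ogus \cite{Ogus} for K3 surfaces.

\begin{lemma}\label{lem:dependent}
If the de Rham classes of $\zeta_1,\dots,\zeta_{r'}$ are independent over $\F_p$ but dependent over $k$, then their $k$-span meets $\Fil^2$ nontrivially.
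\end{lemma}
\begin{proof}
The space of $k$-linear relations is not defined over $\F_p$. So there is a relation $(a_j)$ such that $(a_j^{1/p})$ is not a relation. In crystalline cohomology put $v=\sum[a_j^{1/p}]c_1(\zeta_j)$. It is nonzero modulo $p$, and $\varphi(v)=p\sum[a_j]c_1(\zeta_j)$ is divisible by $p^2$. Now apply (D1).
\end{proof}

\section{Jets and Period Maps}

\subsection{The Complex Estimate}

Near $s\in\sS(\C)$, parallel transport gives a period map $\psi_s$ with values in the orbit $\check D_s=\bH(\C)\cdot\Fil_s$.

\begin{lemma}\label{lem:AS}
Let $s$ be very general and let $Y\subseteq\check D_s$ be a closed algebraic subset. Then $\psi_s^{-1}(Y)$ has codimension at least $\min(\delta,\codim Y)$ at $s$.
\end{lemma}
\begin{proof}
Let $U$ be a component through $s$ with $\codim U<\codim Y$. The Ax--Schanuel theorem \cite[Thm~1.1]{BT} says that such a component lies in a proper weakly special subvariety $Z$. In particular, the algebraic monodromy group $\bH_Z$ of $Z$ is smaller than $\bH$. Since $Z$ contains a Hodge generic point, $\bH_Z$ is normal in the generic Mumford--Tate group \cite[Thm~1]{Andre}, and hence in $\bH$. It therefore acts trivially on some $\fh_i$. By the theorem of the fixed part, the period map of $\fh_i$ is constant on $U$. So $\codim U\ge\delta$.
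\end{proof}

\subsection{Integral Period Maps}\label{sec:setup}

Let $\sV=R^2f_*\Omega^\bullet_{\sX/\sS}$. After shrinking, $\sS$ is affine with \'etale coordinates $t_1,\dots,t_n$, the ring $R$ is unramified and contains $1/2$, the family is admissible, and the monodromy has connected Zariski closure $\bH$.

The reductive group $\bH$ is the pointwise stabilizer of its invariants in $\rH^2(\sX_s)^{\otimes j}$ for finitely many $j$. For each such $j$, choose a smooth projective compactification $\overline{\sX^j}$ of the $j$-th fibre power of $\sX_L$ over $\sS_L$. By the global invariant cycle theorem \cite[Thm~4.1.1]{Del71}, the invariants are the image of
\begin{equation}\label{eq:inv}
\rH^{2j}_\dR(\overline{\sX^j})\to\rH^{2j}_\dR(\sX_s^j)\to\rH^2_\dR(\sX_s)^{\otimes j}.
\end{equation}
These images define a subgroup scheme of $\GL(\sV)$ over $\sS_L$ whose complex fibres are $\bH_\C$. Shrinking again, we arrange the following.
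\begin{enumerate}[(i)]
\item The compactifications extend to smooth projective $R$-schemes containing the fibre powers of $\sX$.
\item The group extends to a semisimple closed subgroup scheme $\sH\subseteq\GL(\sV)$.
\item The orbit $\sD=\sH\cdot\Fil$ is a smooth projective $\sS$-scheme of relative dimension $D$, closed in the flag bundle of $\sV$. It contains an open cell $\A^D_\sS$ whose zero section is $\Fil$.
\end{enumerate}

Parallel transport from the point with coordinates $x+t$ back to $x$ sends a section $v$ of $\sV$ to $\sum_\alpha(\nabla^\alpha v)(x)\,t^\alpha/\alpha!$. Transporting $\Fil$ gives a flag over the ring of divided power series with coefficients in $\sO(\sS)$. This flag lies in $\sD$, as one checks at complex points. So it is given in the open cell by series
\[
\psi_j(t)=\sum_{\alpha\ne0}c_{j,\alpha}\,\frac{t^\alpha}{\alpha!},\qquad c_{j,\alpha}\in\sO(\sS),\quad 1\le j\le D.
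\]
We write $\psi_x$ for their specialization at a point $x$, and use them in two ways.

First, modulo $(t)^{a+1}$ they are defined over $\sS[1/a!]$, and hence at any $s\in\sS(k)$ with $p>a$. Second, let $\ts\in\sS(W)$ lift $s$, so that $\sV_{\ts}=\rH^2_\cris(\sX_s/W)$. If $[K:K_0]<p-1$ and $t\in\fm_K^{\oplus n}$, then $\psi_{\ts}(t)$ converges. It is the Hodge filtration at the point $\ts+t$, transported by the isomorphism of Lemma~\ref{lem:PD}, because that isomorphism is given by the Taylor series of the Gauss--Manin connection \cite{BO78}.

\subsection{A Uniform Bound on Multiplicities}

Fix a relatively very ample line bundle on $\sD$.

\begin{proposition}\label{prop:uniform}
Let $\Pi$ be a finite set of polynomials. There are an integer $a\ge1$ and a dense open $\sU\subseteq\sS[1/a!]$ with the following property. Let $s\in\sU(k)$, let $Y\subseteq\sD_s$ be a closed subscheme with Hilbert polynomial in $\Pi$, and let $e\le\min(\delta,\codim Y)$. Then there is a linear map $\ell:\A^e_k\to\A^n_k$ such that the ideal
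\[
(\psi_s\circ\ell)^*I_Y\subseteq k[u_1,\dots,u_e]/(u)^{a+1}
\]
contains $(u)^a$.
\end{proposition}
\begin{proof}
Fix $e$ and one polynomial. Let $\mathcal I$ be the corresponding Hilbert scheme of $\sD/\sS$; it is projective over $\sS$. The colength of the displayed ideal is the fibre dimension of a coherent sheaf on $\mathcal I[1/a!]\times\Hom(\A^e,\A^n)$. Hence the set $\mathcal I_a\subseteq \mathcal I[1/a!]$ of points where the colength exceeds $a$ for every $\ell$ is closed.

If the colength is at most $a$, then some graded piece of degree at most $a$ of the quotient ring vanishes. By Nakayama's lemma, the ideal then contains $(u)^a$. In characteristic $0$ the untruncated ideal also contains $(u)^a$, and so has the same colength. The generic fibres $\mathcal I_{a,L}$ therefore form a decreasing sequence of closed sets. Choose $a$ so large that the sequence has stabilized for each of the finitely many choices of $e$ and polynomial.

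Let $(s,Y)\in\mathcal I(\C)$ with $s$ very general. By Lemma~\ref{lem:AS}, a general linear subspace of dimension $e$ meets the germ of $\psi_s^{-1}(Y)$ in a scheme of finite length. So $(s,Y)\notin\mathcal I_{a'}$ for large $a'$, and hence $(s,Y)\notin\mathcal I_a$. The image of $\mathcal I_a$ in $\sS[1/a!]$ is thus a proper closed subset. Let $\sU$ be the complement of these finitely many images.
\end{proof}

\section{Proofs of Theorems at Large Primes}

We keep the set-up of \S\ref{sec:setup}.

\subsection{A Lifting Criterion}

\begin{theorem}\label{thm:criterion}
Suppose that $\delta\ge rh$. There are a dense open $\sU\subseteq\sS$ and an integer $m$ such that, for $s\in\sU(k)$, any lift $\ts\in\sS(W)$, and $\xi_1,\dots,\xi_r\in\Pic(\sX_s)$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The $\xi_i$ lift together over some $K$ with $[K:K_0]\le m$.
\item The $\xi_i$ lift together over some $K$ with $[K:K_0]<p-1$.
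\item For some finite extension $K'/K_0$, there is a flag $F\in\sD_{\ts}(\sO_{K'})$ lifting $\Fil_s$ with $c_1(\xi_i)\in F^1$ for all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the subschemes $\{F:\lambda_1,\dots,\lambda_r\in F^1\}\subseteq\sD_x$, where $x$ is a point of $\sS$ with values in a field of characteristic $0$ and $\lambda_i\in\sV_x$. They form a family of finite type. By Noetherian induction, the reduced unions of their geometric components have only finitely many Hilbert polynomials. Apply Proposition~\ref{prop:uniform} to this set of polynomials. Put $m=a^n$, and remove from $\sU$ the primes $p\le\max(6a,m+1)$.

Then (a) implies (b), and (b) implies (c) by Lemma~\ref{lem:PD}. Assume (c). The flag $F$ lies on an irreducible component of $\{c_1(\xi_i)\in F^1\text{ for all }i\}\subseteq\sD_{\ts,K_0}$. This component has codimension $e\le rh\le\delta$. Its closure $Y\subseteq\sD_{\ts}$ is flat over $W$. The special fibre $Y_k$ has the same Hilbert polynomial, and contains the origin $\Fil_s$ of the open cell.

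Choose $\ell$ for $Y_k$ as in Proposition~\ref{prop:uniform}, and lift it to $W$. Write
\[
\psi_{\ts,j}(\ell(u))=P_j(u)+\sum_{|\alpha|\ge p}d_{j,\alpha}\frac{u^\alpha}{\alpha!},
\]
where $P_j\in W[u]$ has degree less than $p$ and $d_{j,\alpha}\in W$. Let $x_1,\dots,x_D$ be the coordinates of the open cell. Let $A=W[[u,x]]/I_Y$, which has dimension $1+e+(D-e)=D+1$, and put $y_j=P_j(u)-x_j\in A$. By the choice of $\ell$ and Nakayama's lemma, $A/(p,y)$ is a quotient of $k[u]/(u)^a$. In particular its length is at most $m$.

Now form
\[
A'=A[[z_1,\dots,z_D]]/(y_j-pz_j)_{1\le j\le D}.
\]
This ring has dimension at least $D+1$, and $(u)^a\subseteq pA'$. So we can write $u^\alpha=p^{\lfloor|\alpha|/a\rfloor}w_\alpha$ with $w_\alpha\in A'$. For $|\alpha|\ge p>6a$ we have
\[
\lfloor|\alpha|/a\rfloor-v_p(\alpha!)\ \ge\ \frac{5|\alpha|}{6a}-1\ \ge\ 2 .
\]
Hence the series
\[
\epsilon_j=\sum_{|\alpha|\ge p}d_{j,\alpha}\,\frac{p^{\lfloor|\alpha|/a\rfloor-2}}{\alpha!}\,w_\alpha
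\]
converge in $A'$. Put $A''=A'/(z_j+p\epsilon_j)_{1\le j\le D}$. Then $\dim A''\ge1$, while $A''/p=A/(p,y)$ has length at most $m$. So $A''$ is generated by $m$ elements as a $W$-module and is not torsion. It therefore has a local $W$-homomorphism to some $\sO_K$ with $[K:K_0]\le m$.

At this point $u\in\fm_K^{\oplus e}$, and
\[
\psi_{\ts,j}(\ell(u))=P_j(u)+p^2\epsilon_j=x_j+pz_j+p^2\epsilon_j=x_j .
\]
Thus the transported Hodge filtration at $\ts+\ell(u)$ lies in $Y(\sO_K)$, and its $\Fil^1$ contains every $c_1(\xi_i)$. Lemma~\ref{lem:PD} gives (a).
\end{proof}

\subsection{Rigid Monodromy}

We prove the first assertion of Theorem~\ref{thm:rigid} by checking condition (c).

Let $\mathbf G$ be the product of $\bH$ with the centre of its centralizer in $\GL(\rH^2)$. It is connected and reductive. The Hodge cocharacter normalizes $\bH$, so it factors through the product of $\bH$ and its centralizer. By rigidity it commutes with the centralizer, so it factors through $\mathbf G$. After shrinking, we therefore have a reductive group scheme $\sG\subseteq\GL(\sV)$ extending the group formed in this way from $\sH_L$, and a cocharacter $\mu$ of $\sG$ splitting $\Fil$, with $\sD=\sG/P_\mu$.

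Let $\sX_s$ have finite height. Put $V=\sV_{\ts}$ and $G=\sG_{\ts}$. Let $\nu$ be a positive integral multiple of the slope cocharacter of $V[1/p]$. By \S\ref{sec:setup}(i), the maps \eqref{eq:inv} at $\ts$ commute with Frobenius. So $\nu$ preserves their images. It therefore normalizes $\sH_{\ts,K_0}$, and hence $G_{K_0}$.

The elements $g$ for which $\lim_{z\to0}\nu(z)g\nu(z)^{-1}$ exists form a parabolic subgroup of $G_{K_0}$. It stabilizes the part $V[1/p]_{\ge1}$ of slopes at least $1$. The scheme of parabolic subgroups is proper, so this subgroup extends to a parabolic subgroup $Q\subseteq G$ over $W$. Then $Q$ stabilizes the direct summand
\[
M=V\cap V[1/p]_{\ge1}.
\]
This summand contains the Chern class of every line bundle. The finite height condition says that $M/p\subseteq\Fil^1_s$.

The intersection of the parabolic subgroups $Q_k$ and $P_{\mu,k}$ contains a maximal torus of $G_k$. So some $P_\mu(k)$-conjugate of $\mu_k$ factors through $Q_k$, and it still splits $\Fil_s$. By the infinitesimal theory of tori in smooth affine groups \cite[Exp.~IX]{SGA3}, it lifts to a cocharacter $\mu'$ of $Q$, and $\mu'$ is $G(W)$-conjugate to $\mu$. The flag $F$ split by $\mu'$ thus lies in $\sD_{\ts}(W)$ and lifts $\Fil_s$.

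The cocharacter $\mu'$ grades $M$, with weights in $\{0,1,2\}$. The summand of weight $0$ vanishes modulo $p$, because $M/p\subseteq\Fil^1_s$. So it is zero, and $M\subseteq F^1$. This is condition (c). \qed

\subsection{Large Monodromy}\label{sec:large}

Assume the hypotheses of Theorem~\ref{thm:large}. The period map is not constant, so $b\ge1$. The group $\SO(T)$ is $\Q$-simple unless $\dim T=4$. In that case $h=r=1$, and $\delta\ge1$ because a variation with constant period map has finite monodromy. So $\delta\ge rh$ in all cases.

After shrinking, there are $\eta_1,\dots,\eta_\rho\in\Pic(\sX)$ forming a $\Q$-basis of the geometric generic N\'eron--Severi group, with Gram matrix invertible over $R$. We may assume that the form on the orthogonal complement $\sT\subseteq\sV$ of their classes is perfect. We may also assume that $\sD$ is the bundle of isotropic $h$-planes $F^2\subseteq\sT$, with $F^1=(F^2)^\perp$. Thus $D=hb+\binom h2$.

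\begin{lemma}\label{lem:numerics}
We have $2r\le b+1$ and $rh\le b+1$.
\end{lemma}
\begin{proof}
For $h=1$ this follows from the hypothesis. For $h\ge2$ it suffices to show that $\delta\le b$.

Over a small ball in $\sS(\C)$, parallel transport maps the total space of $\Fil^2$ to $T_\C$. By Griffiths transversality this map has rank at most $h+b$. Choose a point $(s,v)$ where the rank is maximal, with $s$ very general and $v\ne0$. The fibre through it has dimension at least $n-b$. This fibre is $\psi_s^{-1}(Y)$ for $Y=\{F:v\in F^2\}$, and $Y$ has codimension $b+h-1>b$. Lemma~\ref{lem:AS} gives $\delta\le b$.
\end{proof}

\begin{lemma}\label{lem:schubert}
Let $\Lambda\subseteq\sT_s$ have dimension $l\le r$. Put
\[
Y_\Lambda=\{F\in\sD_s:\Lambda\subseteq F^1\},\qquad Y'_\Lambda=\{F\in Y_\Lambda:\Lambda\cap F^2\ne0\}.
\]
Then $\codim Y_\Lambda\ge lh$. If $l<r$, then $\codim Y'_\Lambda\ge rh$.
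\end{lemma}
\begin{proof}
Stratify $Y_\Lambda$ by $c=\dim(\Lambda\cap F^2)$. Where $c=0$, the space $\Lambda$ injects into $F^1/F^2$. The tangent space of $\sD_s$ surjects onto $\Hom(F^2,(F^1\cap\sT_s)/F^2)$, so the $lh$ equations of $Y_\Lambda$ are independent there.

In general, $C=\Lambda\cap F^2$ depends on at most $c(l-c)$ parameters. The condition $F^2\supseteq C$ has codimension $cb+\binom h2-\binom{h-c}2$. The case $c=0$, applied in $C^\perp/C$, gives $(h-c)(l-c)$ further conditions. So the stratum has codimension at least
\[
cb+\tbinom h2-\tbinom{h-c}2+(h-2c)(l-c)=lh+c\left(b-2l+\tfrac{3c-1}2\right).
\]
Since $2l\le b+1$, this is at least $lh$. For $c\ge1$ it is at least $b+1+l(h-2)$. If $h\ge2$, the last number is at least $b+1\ge rh$. If $h=1$ and $l<r$, it is at least $2r-l>r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(a)]
Give $Y_\Lambda$ its natural equations. Define $Y'_\Lambda$ inside it by the vanishing of $\bigwedge^l\Lambda\to\bigwedge^l(\sV_s/F^2)$. These schemes form families of finite type over $\sS$, so they have finitely many Hilbert polynomials. Let $a$ and $\sU$ be given by Proposition~\ref{prop:uniform} for these polynomials.

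Let $s\in\sU(k)$, and let $\zeta$ be a complement for $\xi_1,\dots,\xi_r$, of length $r'\ge1$. (If $r'=0$, Lemma~\ref{lem:flat} applies at once.) The Gram matrix of the $\eta_i$ is invertible, so we may take the $\zeta_j$ orthogonal to the $\eta_i$. By Lemma~\ref{lem:flat}, it suffices to show that $\Def(\zeta)_k$ has codimension at least $e=r'h$.

Let $P$ be the $r'$-th fibre power of the Picard scheme over $\sU_k$. Let $C$ be a reduced irreducible component of $P$ through $(s,\zeta)$, and let $Z\subseteq\sU_k$ be the closure of its image. By (D3), these sets $Z$ cover $\Def(\zeta)_k$. So it suffices to show that $\codim Z\ge e$.

The de Rham classes of the universal line bundles are sections $\lambda_1,\dots,\lambda_{r'}$ of $\sT$ over $C$, lying in $\Fil^1$. By (D2) they are $\F_p$-independent at $(s,\zeta)$, and hence at a general point. Let $l$ be the generic dimension of their $k$-span, and suppose that $\lambda_1,\dots,\lambda_l$ are generically a basis. If $l<r'$, then Lemma~\ref{lem:dependent} shows that $\lambda_1\wedge\dots\wedge\lambda_l$ vanishes identically in $\bigwedge^l(\sV/\Fil^2)$.

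Choose a general point $(s',\zeta')\in C(k)$. There $Z$ is smooth, $C\to Z$ is flat, and no other component of $P$ meets $C$. By flatness the completion $\hat Z$ at $s'$ lies in $\Def(\zeta')$. By (D3), $\hat Z$ lifts to $P$, and so to $C$ because $\hat Z$ is reduced. The $\lambda_j$ pull back to Chern classes of line bundles over $\hat Z$, which are horizontal. Since $a<p$, their parallel transports to $s'$ are constant on the $a$-th infinitesimal neighbourhood of $s'$ in $Z$.

Let $\Lambda$ be the span of the $\lambda_j$ at $s'$. Put $Y=Y_\Lambda$ if $l=r'$, and $Y=Y'_\Lambda$ if $l<r'$. We have shown that
\[
\psi_{s'}^*I_Y\subseteq I_{\hat Z}+(t)^{a+1}.
\]
By Lemma~\ref{lem:schubert}, $\codim Y\ge e$. Proposition~\ref{prop:uniform} and Nakayama's lemma now give $\ell$ with $(u)^a\subseteq\ell^*I_{\hat Z}$ in $k[[u_1,\dots,u_e]]$. The ideal $I_{\hat Z}$ has $\codim Z$ generators, so Krull's height theorem gives $\codim Z\ge e$.
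\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:rigid}]
Let $\lambda$ be the projection of $c_1(\xi)$ to $\sT_{\ts}$. If $\lambda=0$, condition (c) of Theorem~\ref{thm:criterion} is clear. Otherwise write $\lambda=p^j\lambda'$ with $\lambda'$ primitive. Then $\varphi(\lambda')=p\lambda'$, so $\lambda'$ reduces to an element of $\Fil^1_s$ by (D1). The subscheme $\{\lambda'\in F^1\}$ of $\sD_{\ts}$ is locally cut out by $h$ equations. Its special fibre has codimension at least $h$ by Lemma~\ref{lem:schubert}. It is therefore flat over $W$, and (c) holds.
\end{proof}

\section{Good Primes}

We return to the original, unshrunk $\sS$. The aim of this section is the following theorem, which has no hypothesis over $\C$.

\begin{theorem}\label{thm:good}
If $\fp$ is $r$-good, there is a dense open $U_\fp\subseteq\sS_\fp$ such that any $r$ line bundles on a fibre over $U_\fp(k)$ lift together.
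\end{theorem}

This gives Theorem~\ref{thm:large}(b). Indeed, take $\sE$ as in part (a). A good fibre $\sS_\fp$ contained in $\sE$ is an irreducible divisor of $\sS$, and so is one of the finitely many components of $\sE$. Replace each such component by $\sS_\fp\setminus U_\fp$.

\subsection{Global Canonical Coordinates}

Let $S\subseteq\sS_\fp$ be a dense affine open over which all fibres are ordinary and the de Rham classes of the $\eta_i$ are $\F_p$-independent. Let $\mathsf V$ be the $F$-crystal $R^2f_{\cris*}\sO$ on $S$. By the Newton--Hodge filtration theorem \cite[Thm~2.4.2]{Katz}, it has sub-$F$-crystals $\mathsf V_0\subseteq\mathsf V_1\subseteq\mathsf V$. The graded pieces are locally free, and on the $i$-th piece $\varphi$ is $p^i$ times an isomorphism. In particular, $\mathsf V_1$ is a Dieudonn\'e crystal.

Over $S$, and over a power series ring in one variable over an algebraically closed field, the contravariant Dieudonn\'e functor $\mathbb D$ is an equivalence from $p$-divisible groups to Dieudonn\'e crystals \cite[Main Thm~1]{dJ}. So $\mathsf V_1=\mathbb D(\mathsf G)$ for an extension
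\[
0\to\mathsf G^{\mathrm m}\to\mathsf G\to\mathsf G^{\mathrm{et}}\to0
\]
of an \'etale $p$-divisible group by a multiplicative one. Put $A=T_p\mathsf G^{\mathrm{et}}$ and $B=\Hom(\mathsf G^{\mathrm m},\mu_{p^\infty})$. These are $\Z_p$-local systems of ranks $h$ and $h^{1,1}$. At a geometric point $s$ we have $B_s=\rH^2_\cris(\sX_s/W)^{\varphi=p}$.

Let $\alpha$ and $\beta$ be sections of $A/p^j$ and $B/p^j$ over an $S$-scheme $S'$. Pulling back $\mathsf G[p^j]$ along $\alpha$ and pushing out along $\beta$ gives a class
\[
q_j(\alpha\otimes\beta)\in\rH^1_{\mathrm{fppf}}(S',\mu_{p^j}).
\]
For a strictly henselian local ring $O$ over $S$, these classes give a functorial $\Z_p$-linear map
\[
q_O:A\otimes B\to\widehat{O^\times}:=\varprojlim_j O^\times/(O^\times)^{p^j}.
\]
If $O$ is a separably closed field and $q_O$ is trivial, then $\mathsf G_O$ splits. Suppose that $O$ is a complete Noetherian local algebra over its algebraically closed residue field. Then we regard $q_O$ as a map to $1+\fm_O$, by sending $(w_j)$ to $\lim w_j/\bar w_j$, where the bar denotes the residue.

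\begin{lemma}\label{lem:qtrivial}
Let $s\in S(k)$ and $\xi\in\Pic(\sX_s)$. Then $q(A_s\otimes c_1(\xi))=1$ on the reduced subscheme of $\Def(\xi)_k$. Moreover, the $q_j$ are trivial on $A\otimes c_1(\eta_i)$ over $S$.
\end{lemma}
\begin{proof}
For the first claim it suffices to check on arcs $\operatorname{Spf}k[[x]]\to\Def(\xi)_k$. Over such an arc $\xi$ extends, and its Chern class is a map of $F$-crystals $\mathbb D(\mu_{p^\infty})\to\mathsf V$. The composite to $\mathsf V/\mathsf V_1$ is zero, since $\varphi$ is divisible by $p^2$ there. So the map comes from a homomorphism $\mathsf G\to\mu_{p^\infty}$ extending $c_1(\xi)\in B_s$. The push-out along $c_1(\xi)$ therefore splits. The same argument over $S$ applies to the $\eta_i$.
\end{proof}

The classes of the $\eta_i$ span a direct summand $B_0\subseteq B$, and $q$ factors through
\[
\mathsf X=A\otimes(B/B_0).
\]

\begin{lemma}\label{lem:irreducible}
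Every open subgroup of $\pi_1(S)$ acts irreducibly on $\mathsf X[1/p]$.
\end{lemma}
\begin{proof}
Let $\mathcal M\subseteq\mathsf V[1/p]$ be the orthogonal complement of the $\eta_i$. The $F$-isocrystal $\mathsf V[1/p]$ is overconvergent \cite{Ber86,Lazda}. By full faithfulness \cite{Ked}, its direct summand $\mathcal M$ also comes from an overconvergent $F$-isocrystal $\mathcal M^\dagger$. By \cite{KM}, its Frobenius polynomials at closed points are, up to a Tate twist, those of the $\ell$-adic sheaf in Definition~\ref{def:good}(iii).

We use two theorems of D'Addezio.
\begin{enumerate}[(i)]
\item Over a finite field, a semisimple lisse sheaf and a semisimple overconvergent $F$-isocrystal with the same Frobenius polynomials have geometric monodromy groups with isomorphic identity components, after extension of scalars \cite{DA20}.
\item If $\mathcal M^\dagger$ has constant slopes, the monodromy group of the isocrystal $\mathcal M$ is the stabilizer of the slope filtration in the monodromy group of the isocrystal $\mathcal M^\dagger$ \cite[Thm~1.1.1]{DA23}.
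\end{enumerate}
The group of $\mathcal M^\dagger$ preserves the polarization form, and it surjects onto the group of the semisimplification. By (i) and a comparison of dimensions, it contains the special orthogonal group.

The slope filtration of $\mathcal M$ consists of an isotropic subspace of dimension $h$ and its orthogonal complement. By (ii), the group of $\gr_0\mathcal M\oplus\gr_1\mathcal M$ contains $\GL_h\times\SO_{b'}$, where $b'=h^{1,1}-\rho\ge3$. So its identity component acts irreducibly on $(\gr_0\mathcal M)^\vee\otimes\gr_1\mathcal M$. Up to a twist, this is the unit-root $F$-isocrystal attached to $\mathsf X[1/p]$. A subspace of $\mathsf X[1/p]$ stable under an open subgroup gives a sub-isocrystal on a finite \'etale cover. Such a cover does not change the identity component of the monodromy group, and the lemma follows.
\end{proof}

\subsection{An Inequality of Ax Type}

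Let $\mathsf F$ be the separable closure of a finitely generated field of transcendence degree $n$ over $\F_p$. Let $\kappa$ be its perfect closure, which is algebraically closed. Let $(O,\fm)$ be a complete Noetherian local $\kappa$-algebra which is a domain with residue field $\kappa$. Let $\tau:\mathsf F\to O$ be a ring homomorphism such that the elements $\tau(x)-x$ generate $\fm$.

The map $\tau$ extends uniquely to a map from $\kappa$ to the perfection of $O$. Put
\[
C=\{x\in\kappa:\tau(x)=x\},\qquad E=\mathsf F C\subseteq\kappa .
\]
Then $C$ is a perfect field, $E=\mathsf F[C]$ is separably closed, and $\tau(E)\subseteq O$. Put $n'=n-\trdeg C$. The field $E$ is separable algebraic over a finitely generated extension of $C$ of transcendence degree $n'$. Hence $[E:E^p]=p^{n'}$ and $\dim_E\Omega^1_E=n'$. Let $\Lambda$ be the kernel of
\[
\widehat{E^\times}\to1+\fm,\qquad (w_j)\mapsto\lim\tau(w_j)/w_j .
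\]

\begin{proposition}\label{prop:ax}
The $\Z_p$-module $\Lambda$ is finitely generated, and
\[
\rank\Lambda+\trdeg C\le n-\dim O.
\]
\end{proposition}
\begin{proof}
The group $1+\fm$ has no $p$-torsion, so $\Lambda/p$ injects into $E^\times/(E^\times)^p$. Also $\Lambda$ is $p$-adically separated. It therefore suffices to prove that $g\le n'-\dim O$ whenever $w_1,\dots,w_g\in\Lambda$ are independent modulo $p$. Let $w_{i,j}\in E^\times$ represent $w_i$ modulo $p^j$, and put
\[
E_0=E,\qquad E_j=E^{p^j}(w_{1,j},\dots,w_{g,j}).
\]
These fields decrease with $j$, and they contain $C$.

\emph{A lower bound for $[E:E_j]$.} The congruence $\tau(x)\equiv x\bmod\fm^{p^j}$ holds for $p^j$-th powers and for the $w_{i,j}$. So it holds on $E_j$. By Krull's intersection theorem, $\bigcap_jE_j=C$. Moreover, $\tau$ induces a surjection $E\otimes_{E_j}\kappa\to O/\fm^{p^j}$. Hence, for some constant $c>0$,
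\begin{equation}\label{eq:lower}
[E:E_j]\ge c\,p^{j\dim O}.
\end{equation}

\emph{An upper bound for $[E:E_j]$.} Let $\rho_j=\dim_{E_j}\Omega^1_{E_j/E^{p^j}}$. Then $p^{\rho_j}=[E_j:E_j^pE^{p^j}]$, and $E_j^pE^{p^j}=E_{j-1}^p$. It follows that $[E_j:E^{p^j}]=p^{\rho_j}[E_{j-1}:E^{p^{j-1}}]$, and so
\begin{equation}\label{eq:upper}
[E:E_j]=p^{\,jn'-(\rho_1+\dots+\rho_j)}.
\end{equation}
We claim that $\rho_j=g$ for all large $j$. Together with \eqref{eq:lower} and \eqref{eq:upper}, this proves the proposition.

The forms $d\log w_{i,j}$ span $\Omega^1_{E_j/E^{p^j}}$. Let $N_j\subseteq E_j^{\oplus g}$ be the space of relations among them. The natural map $\Omega^1_{E_{j+1}/E^{p^{j+1}}}\to\Omega^1_{E_j/E^{p^j}}$ sends $d\log w_{i,j+1}$ to $d\log w_{i,j}$, so $N_{j+1}\subseteq N_j$. The subspaces $EN_j\subseteq E^{\oplus g}$ therefore stabilize. The reduced echelon basis of the limit has entries in every $E_j$, and hence in $C$.

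If the claim fails, we obtain a nonzero $C$-linear relation among the forms $\omega_i=d\log w_{i,1}\in\Omega^1_E$. The Cartier operator sends $\sum c_i\omega_i$ to $\sum c_i^{1/p}\omega_i$ for $c_i\in C$. So the space of $C$-linear relations is stable under inverse Frobenius, and it is defined over $\F_p$. But $d\log$ is injective on $E^\times/(E^\times)^p$. This contradicts the independence of the $w_i$.
\end{proof}

\subsection{The Anomalous Locus}

Fix $1\le e\le rh$, so that $e\le n$. For a geometric point $s$ of $S$, let $\hat\sO_s$ be the completed local ring of $S\otimes k(s)$ at $s$. Call $s$ \emph{anomalous} if there are $\chi_1,\dots,\chi_e\in\mathsf X_s$, independent modulo $p$, such that
\[
\dim\hat\sO_s/(q(\chi_1)-1,\dots,q(\chi_e)-1)\ \ge\ d:=n-e+1 .
\]

\begin{lemma}\label{lem:closed}
The anomalous points form a closed subset of $S$.
\end{lemma}
\begin{proof}
A Noetherian local ring $(O,\fm)$ has dimension at least $d$ if and only if
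\begin{equation}\label{eq:HS}
\operatorname{length}O/\fm^i\ge\binom{i-1+d}{d}
\end{equation}
for all $i\ge1$. One direction is Noether normalization of the associated graded ring, and the other is the growth of the Hilbert--Samuel function.

Let $S_j\to S$ be the finite \'etale scheme of $e$-tuples in $\mathsf X/p^j$ which are independent modulo $p$. Locally on $S_j$, the universal classes $q_j(\chi_i)$ are represented by units $v_i$. At a geometric point $s$ we have $q(\chi_i)\equiv v_i/v_i(s)$ modulo $\fm_s^{p^j}$.

So, for $i\le p^j$, the length in \eqref{eq:HS} for our quotient of $\hat\sO_s$ depends only on a point of $S_j$. It is the fibre dimension of a coherent quotient of a sheaf of principal parts. Hence the set $Z_j\subseteq S_j$ where \eqref{eq:HS} holds for all $i\le p^j$ is closed. The set $Z_{j+1}$ maps into $Z_j$. An inverse limit of nonempty finite sets is nonempty, so the anomalous locus is the intersection of the closed images of the $Z_j$.
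\end{proof}

\begin{lemma}\label{lem:generic}
The generic point of $S$ is not anomalous.
\end{lemma}
\begin{proof}
Let $\mathsf F$ be a separable closure of the function field of $S$, let $\kappa$ be its perfect closure, and let $s\in S(\kappa)$ be the resulting point. By Hensel's lemma, $\sO(S)\to\hat\sO_s$ extends to a map $\tau:\mathsf F\to\hat\sO_s$ lifting the inclusion $\mathsf F\subseteq\kappa$. The elements $\tau(x)-x$ generate the maximal ideal, and $\tau$ carries $q_{\mathsf F}$ to $q_{\hat\sO_s}$.

Suppose that $s$ is anomalous. Then $\hat\sO_s$ has a quotient domain $O$ of dimension at least $n-e+1$ in which $q(\chi_i)=1$ for all $i$. Form $C$, $E$ and $\Lambda$ from $O$. Proposition~\ref{prop:ax} gives
\[
\rank\Lambda<e\qquad\text{and}\qquad\trdeg C<e .
\]
The elements $q_E(\chi_i)$ lie in $\Lambda$. So $q_E:\mathsf X_s\to\widehat{E^\times}$ has a nonzero kernel, which is saturated because $\widehat{E^\times}$ is torsion-free.

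Consider the automorphisms of $\kappa$ over the function field of $S$ which fix a chosen transcendence basis of $C$. They form an open subgroup, and they preserve the algebraic closure $\overline C\subseteq\kappa$. Since $C$ is perfect and $E$ is separably closed, we have $E=\mathsf F\overline C$. So they preserve $E$, and hence the kernel of $q_E$. By Lemma~\ref{lem:irreducible}, $q_E$ is trivial. Therefore $\mathsf G_E$ splits.

The splitting gives a horizontal subspace of $\rH^2_\dR(\sX_E/E)$, namely the Dieudonn\'e module of the multiplicative factor. This subspace is killed by $\varphi$, so it lies in $\Fil^1$. It maps onto $\Fil^1/\Fil^2$: by ordinarity and (D1), $\Fil^2$ and $\Fil^1$ are, over $\kappa$, the reductions of the parts of slope $2$ and of slopes $\ge1$. Hence the Kodaira--Spencer map
\[
\Fil^1/\Fil^2\to(\rH^2_\dR/\Fil^1)\otimes\Omega^1_E
\]
is zero. Its matrix coefficients over $\mathsf F$ thus lie in the kernel of $\Omega^1_{\mathsf F}\otimes E\to\Omega^1_E$. This map is surjective, so its kernel has dimension $n-n'=\trdeg C<e\le rh$. This contradicts Definition~\ref{def:good}(iv).
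\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Let $U_\fp\subseteq S$ be the complement of the anomalous loci for $1\le e\le rh$. It is a dense open set by Lemmas~\ref{lem:closed} and~\ref{lem:generic}. Let $s\in U_\fp(k)$, and let $\zeta$ be a complement, of length $r'$, for the given line bundles.

By (D2), the classes $c_1(\zeta_j)$ are independent modulo $p$ in $(B/B_0)_s$. Tensoring them with a basis of $A_s$ gives $r'h$ elements $\chi_i\in\mathsf X_s$ which are independent modulo $p$. By Lemma~\ref{lem:qtrivial}, the reduced subscheme of $\Def(\zeta)_k$ lies in the locus where all $q(\chi_i)=1$. This locus has codimension at least $r'h$, since $s$ is not anomalous. Lemma~\ref{lem:flat} completes the proof.
\end{proof}

\section{Applications and Examples}\label{sec:examples}

\subsection{Surfaces in Projective Space}

\begin{lemma}\label{lem:KS}
For $d\ge5$ and in any characteristic, the family of smooth surfaces of degree $d$ in $\PP^3$ has Kodaira--Spencer rank at least $\binom{d+3}3-16$.
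\end{lemma}
\begin{proof}
Let $X=\{g=0\}$ and let $J=k[x_0,\dots,x_3]/(g,\partial_0g,\dots,\partial_3g)$. We have $\rH^1(\sO_X(j))=0$ for all $j$. So the Euler and normal sequences give
\[
0\to J_{d+j}\to\rH^1(T_X(j))\to\rH^1(T_{\PP^3}|_X(j))\to0 .
\]
The last group is dual to the cokernel of $\rH^0(\sO_X(d-5-j))^{\oplus4}\to\rH^0(\sO_X(d-4-j))$. It therefore vanishes unless $j=d-4$. In particular, the tangent space of the family surjects onto $\rH^1(T_X)=J_d$.

The transpose of $\rH^1(T_X)\to\Hom(\rH^1(\Omega^1_X),\rH^2(\sO_X))$ is the multiplication map
\[
\rH^1(T_X(d-4))\otimes\rH^0(\sO_X(d-4))\to\rH^1(T_X(2d-8))=J_{3d-8}.
\]
Here we use Serre duality and $\Omega^1_X=T_X(d-4)$. This map is surjective, since $J_{2d-4}\cdot J_{d-4}=J_{3d-8}$. So the Kodaira--Spencer rank is $\dim J_d$. Finally, the seventeen forms $g$ and $x_i\partial_jg$ satisfy Euler's relation, so they span a space of dimension at most $16$.
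\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P3}]
Here $R=\Z$ and $h=\binom{d-1}3\ge4$. We have $r\ge1$ because $\binom{d+3}3-\binom{d-1}3=2d^2+2$. The complex monodromy is large \cite{Bea}, and Lemma~\ref{lem:KS} gives the bound on the rank.

By Theorem~\ref{thm:large}, it remains to show that every prime is $r$-good. We take $\rho=1$ and $\eta_1=\sO(1)$, noting that $h^{1,1}\ge45$. In every characteristic the Hodge numbers are the same, they vanish in odd total degree, and the class of $\sO(1)$ in $\rH^1(\Omega^1)$ is nonzero \cite[Exp.~XI]{SGA7}. This gives admissibility and the independence condition. The general surface is ordinary by Illusie's theorem \cite{Ill}. The geometric monodromy group on primitive cohomology is the full orthogonal group, by a theorem of Deligne \cite[Thm~11.4.9]{KS}. Condition (iv) is Lemma~\ref{lem:KS}.
\end{proof}

\subsection{Other Families}

The elliptic surfaces over $\PP^1$ of height $e\ge3$ considered in \cite[\S6.1]{UY23} have large monodromy, $h=e-1$, and Kodaira--Spencer rank $10e-2$. By Theorem~\ref{thm:large}(a), for $p\gg0$, any ten line bundles on a general such surface lift together.

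For symmetric squares of curves of genus $g\ge3$, the group $\bH=\Sp_{2g}/\pm1$ acts on $T$ by the primitive part of the second exterior power. The monodromy is rigid but not large. We have $h=\binom g2$ and $\delta=3g-3$, so Theorem~\ref{thm:rigid} applies with $r=1$ when $g\le6$.

\subsection{Non-examples}

The following four examples prove Theorem~\ref{thm:sharp}. We use repeatedly that the transcendence degree of a moduli point over the prime field cannot increase under specialization to characteristic $p$.

\begin{example}[Finite height is needed]
Let $\sX\to\sS$ be the universal principally polarized abelian variety of dimension $g\ge5$ with symplectic level $3$ structure, over $\Z[e^{2\pi i/3},1/3]$. The group $\bH$ is absolutely simple and $T$ is absolutely irreducible. We have $\delta=\binom{g+1}2>h=\binom g2$.

Hecke orbits are dense in characteristic $0$. So any nonempty open $\sU\subseteq\sS$ contains a point isogenous to a power of a CM elliptic curve. It therefore meets the supersingular locus in some characteristic $p$. That locus has pure dimension $\lfloor g^2/4\rfloor$ \cite[\S4.9]{LO}. Choose a supersingular $s\in\sU(k)$ of this transcendence degree.

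The endomorphism algebra of $\sX_s$ is a matrix algebra of size $g$ over a definite quaternion algebra. In a suitable basis, the Rosati involution is the conjugate transpose. Choose a rational symmetric matrix with irreducible characteristic polynomial. A multiple of it corresponds to a line bundle $\xi$ on $\sX_s$.

A lift of $(s,\xi)$ would have real multiplication by a field of degree $g$. It would lie on a Hilbert modular variety, and so have transcendence degree at most $g<\lfloor g^2/4\rfloor$. Hence $\xi$ does not lift.
\end{example}

\begin{example}[The condition on each factor is needed]
Let $\mathcal M$ be the moduli scheme of curves of genus $4$ with symplectic level $3$ structure. Over $\sS=\mathcal M\times\mathcal M$, take the product of the two universal curves. The representation $T=\rH^1\otimes\rH^1$ of $\Sp_8\times\Sp_8$ is absolutely irreducible, so the family is rigid. Its Kodaira--Spencer rank is $18$ and $h=16$, but $\delta=9$.

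Let $\fp$ have residue field $\F_q$, and let $C$ be the geometric generic curve over $\mathcal M_\fp$, which is ordinary. The points $s_j=(C,C^{(q^j)})$, for $j\ge1$, are Zariski dense in $\sS_\fp$, because the graphs of the powers of Frobenius are dense. Let $\xi_j$ be the line bundle on $C\times C^{(q^j)}$ given by the graph of Frobenius.

A lift of $\xi_j$ would give curves $C_1$ and $C_2$ in characteristic $0$ with isogenous Jacobians, with $C_1$ generic in moduli. By the theorem of Bardelli and Pirola \cite{BP}, a generic Jacobian of dimension at least $4$ is isogenous to no other Jacobian. So $C_1\cong C_2$ over an algebraic closure, and hence $C\cong C^{(q^j)}$. This is impossible, since the moduli point of $C$ is transcendental.
\end{example}

\begin{example}[Rigidity is needed]
Let $E/\Q$ be an elliptic curve without complex multiplication. Take the product of the universal smooth quartic surface with $E\times E$. Then $h=2$ and $\delta=19$. At each of the infinitely many ordinary primes of $E$, the general fibre is ordinary. The line bundle pulled back from the graph of Frobenius on $E\times E$ never lifts in this family, because $E$ has endomorphism ring $\Z$ in characteristic $0$.
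\end{example}

\begin{example}[Eleven line bundles on a quartic]
For smooth quartic surfaces, Theorem~\ref{thm:large}(a) applies when $r\le10$. Let $\sU$ be any nonempty open subset of the parameter scheme over $\Z$. It contains a quartic of Picard number $20$ over a number field. Such a surface is attached to a CM elliptic curve, and it has reductions of Picard number $22$ at infinitely many primes.

By \cite{Artin}, each of these reductions lies in a family of polarized K3 surfaces of Picard number $22$ with at least nine moduli. So $\sU(k)$ contains a quartic of Picard number $22$ whose moduli point has transcendence degree at least $9$. Choose eleven line bundles on it which, together with $\sO(1)$, are linearly independent. A common lift would have Picard number at least $12$, and so its moduli point would have transcendence degree at most $8$. Hence no common lift exists.
\end{example}

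\end{document}
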